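# Bounded momentum for the forced relativistic pendulum at the sharp Hölder exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marò proved that every solution of $\frac{d}{dt}\big(\dot x/\sqrt{1-\dot x^2}\big)=f(t)+g(x)$ has bounded momentum if $f\in C^0$ and $g\in C^7$ are periodic with mean zero. We prove this for $f\in L^2$ and $g\in C^{1+\delta}$, for any $\delta>0$. We also bound the oscillation of the momentum by one constant for all solutions. This estimate fails if $C^{1+\delta}$ is replaced by $C^\beta$ with $\beta<1$.

## 1. Introduction

Let $f$ be $T$-periodic and $g$ be $S$-periodic, both with mean zero. In terms of the momentum $p$, the forced relativistic pendulum is
$$\dot x=V(p):=\frac{p}{\sqrt{1+p^2}},\qquad \dot p=f(t)+g(x).\tag{1}$$

**Previous results.** Marò [1, Theorem 1] proved that $\sup_t|p(t)|<\infty$ for each solution if $f\in C^0$ and $g\in C^7$. He also showed that $f$ must have mean zero. To my knowledge this is still the best result for (1). The Newtonian analogue for smooth potentials is due to Levi, Moser and You [2, 3, 4].

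The best general invariant curve theorems require three derivatives of a twist map (Herman [5]). For Hamiltonians with two degrees of freedom they require slightly more than four derivatives. This holds both for a single torus [6, 7] and for a set of positive measure [8, 9]. Below these thresholds a curve or torus with prescribed frequency can be destroyed [5, 10]. Herman also destroyed all invariant curves by perturbations of the map that are small in $C^{2-\varepsilon}$.

The Poincaré map of (1) is a priori only as smooth as $g$. These theorems would therefore require about three derivatives of $g$, or about two after the integration by parts (9) below. We gain a further derivative by selecting the frequencies according to the perturbation.

**Theorem A.** *Let $0<\delta<1$.*

*(a) If $f\in L^2(0,T)$ and $g\in C^{1+\delta}$, then every solution of (1) satisfies*
$$\sup_{t,t'\in\mathbb R}|p(t)-p(t')|\le C(\delta,T,S)\,\big(1+\|f\|_{L^2}+\|g\|_{C^{1+\delta}}\big).$$

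*(b) If $f\in C^{1+\delta}$ and $g$ is merely continuous, the same estimate holds with $f$ and $g$ exchanged.*

*(c) Under the hypotheses of (a), the oscillation of $\dot x$ along any solution of $\ddot x=f(t)+g(x)$ is bounded by a constant depending only on $\delta,T,S$ and the two norms.*

**Theorem B.** *Let $T=S=1$ and $0<\beta<1$. For all $\varepsilon>0$ and $L>2$ there are $C^\infty$ functions $f,g$ of mean zero, with $\|f\|_{C^0}+\|g\|_{C^\beta}\le\varepsilon$, such that (1) has a solution with $0<p(t_0)<2$ and $p(t_1)>L$ for some $t_0<t_1$.*

So the exponent $1$ is the exact threshold for the estimate in (a), even for continuous $f$. Theorem B does not produce a single pair $(f,g)$ with an unbounded solution. That question and the endpoint $g\in C^1$ are not settled here.

Theorem A follows from a KAM theorem for
$$\dot x=v(y),\qquad \dot y=f(t)+g(x),\tag{2}$$
where $f,g$ have period $1$ and mean zero. A *torus of frequency $\omega$* is a continuous pair $(X,Y)(t,\theta)$ such that $X-\theta$ and $Y$ are $1$-periodic in both variables, and $t\mapsto(X,Y)(t,\theta+\omega t)$ is a solution for every $\theta$.

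**Theorem C.** *Given $0<\delta<1$ and $\Lambda\ge1$, there is $\mu>0$ with the following property. Let $v$ be holomorphic in $|y|<1$ and real on the reals. Assume that, for some real $\ell$ with $0<|\ell|\le\Lambda$ and some $v_0\ge1/\Lambda$,*
$$|v'/\ell-1|\le\tfrac1{10},\qquad |v|\ge v_0,\qquad \|f\|_{L^2}\le\tfrac1{10},\qquad \|g\|_{C^{1+\delta}}\le\mu v_0 .$$
*Let $\Omega=v([-\frac1{10},\frac1{10}])$. Then for all $\omega$ in a subset of $\Omega$ of measure at least $|\Omega|/2$, system (2) has a torus of frequency $\omega$ such that $|Y|\le\frac12$ and each $X(t,\cdot)$ is a homeomorphism.*

The proof uses Kolmogorov's iteration and Moser's approximation by analytic systems, as in [6]. The new ingredient is Proposition 2. It shows that high frequencies of $g$ have square-root cancellation along most of the tori already constructed. It is a long-time relative of the velocity averaging lemma [11], and we prove it by induction on scales.

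## 2. Theorem C implies Theorem A

(a) Rescale $t$ and $x$ to have period $1$, and put $p=p_0+Ay$. We obtain (2) with force $(T/A)(f+g)$ and $v(y)=(T/S)V(p_0+Ay)$. Take
$$\ell=v'(0),\qquad v_0=T/(2S),\qquad A=C_1(1+\|f\|_{L^2}+\|g\|_{C^{1+\delta}}).$$
If $C_1,C_2$ are large in terms of $\delta,T,S$, Theorem C applies whenever $|p_0|\ge C_2A$. It gives an invariant graph over the $(t,x)$-torus inside $|p-p_0|\le A/2$. By uniqueness, solutions cannot cross this graph.

If $|p(0)|\ge(C_2+1)A$, the solution is trapped between the graphs with $p_0=p(0)\pm A$. Otherwise it is trapped between those with $p_0=\pm(C_2+2)A$.

(b) In the region $\pm p>0$, use $x$ as the independent variable and put $E=\sqrt{1+p^2}$. Then
$$dt/dx=\pm E/\sqrt{E^2-1},\qquad dE/dx=g(x)+f(t).$$
This system has unique solutions and has the form (2) with $f$ and $g$ exchanged. Argue as in (a), with $E=E_0+Ay$.

(c) Here $v(y)=(T/S)(p_0+Ay)$. Fix $A$ so that the rescaled $f$ has norm at most $1/10$. Then $\ell=TA/S$ is fixed and $v_0\to\infty$ as $|p_0|\to\infty$. So Theorem C applies for all large $|p_0|$, and we conclude as in (a). ∎

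## 3. Preliminaries for Theorem C

Replacing $y$ by $-y$ if necessary, assume $\ell>0$. Put $\eta=\delta/30$ and $\tau=1+2\eta$. In Sections 3–5, the constants in $\lesssim$ depend only on $\delta$ and $\Lambda$.

We write $\|s\|=\operatorname{dist}(s,\mathbb Z)$ and $D=\partial_t+\omega\partial_\theta$. The norm $|\cdot|_\sigma$ is the supremum over $t\in\mathbb R$ and $|\operatorname{Im}\theta|<\sigma$. It is applied to doubly periodic functions that are continuous in $t$, holomorphic in $\theta$, and real on the reals. The mean over $\mathbb T^2$ is $\langle\cdot\rangle$.

### Small divisors

Let
$$\Omega_0=\{\omega\in\Omega:\ \|k\omega\|\ge\gamma\ell k^{-1-\eta}\text{ for all }k\ge1\}.$$
Each $k$ removes at most $k|\Omega|+2$ intervals of length $2\gamma\ell k^{-2-\eta}$, and $|\Omega|\asymp\ell$. So we can fix $\gamma=\gamma(\delta,\Lambda)$ with $|\Omega_0|\ge\frac34|\Omega|$.

For $\omega\in\Omega_0$, the points $k\omega$ with $|k|\le N$ are $\gamma\ell(2N)^{-1-\eta}$-separated modulo $1$. Hence
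$$\#\{0<|k|\le N:\|k\omega\|\le s\}\lesssim \frac{sN^{1+\eta}}{\ell},\qquad \sum_{0<|k|\le N}\frac1{\|k\omega\|}\lesssim\frac{N^\tau}{\ell}.\tag{3}$$

For $k\neq0$, the periodic solution of $w_k'+2\pi ik\omega w_k=a_k(t)$ satisfies $|w_k|\le\sup|a_k|/\|k\omega\|$. Therefore $Dw=\ell(a-\langle a\rangle)$ has a solution, of class $C^1$ in $t$, with
$$|w|_{\sigma-d}\lesssim d^{-\tau}|a|_\sigma\qquad(0<d<\sigma\le1).\tag{4}$$

### Kolmogorov's theorem with continuous time dependence

**Lemma 1.** *Let $\omega\in\Omega_0$, $0<\sigma\le1$ and $\rho=\sigma^{\tau+1}$. Let $Q(t,\theta,I)$ be periodic in $(t,\theta)$, continuous in $t$, real on the reals, and holomorphic for $|\operatorname{Im}\theta|<\sigma$, $|I|<\rho$. Suppose that*
$$|Q_{II}-1|\le\tfrac12,\qquad |Q(\cdot,\cdot,0)|_\sigma\le\epsilon\rho^2,\qquad |Q_I(\cdot,\cdot,0)|_\sigma\le\epsilon\rho .$$
*If $\epsilon$ is small in terms of $\delta,\Lambda$, then the Hamiltonian $\omega I+\ell Q$ has a torus $(\theta+U,\hat I)$ of frequency $\omega$ with*
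$$|U|_{\sigma/2}\lesssim\epsilon\sigma,\qquad |\hat I|_{\sigma/2}+\ell^{-1}|DU|_{\sigma/2}\lesssim\epsilon\rho .$$
*The torus depends continuously on $(\omega,Q)$.*

*Proof.* Let $a,b,q$ be the values of $Q,Q_I,Q_{II}$ at $I=0$. Solve $Dw=-\ell(a-\langle a\rangle)$. Put $\beta=w_\theta+\xi$, where the constant $\xi$ is chosen so that $\langle b+q\beta\rangle=0$. Then solve $Du=\ell(b+q\beta)$.

The symplectic substitution
$$\theta=\varphi+u(t,\varphi),\qquad I=\beta(t,\theta)+I',\qquad I'=I_+/(1+u_\varphi)$$
transforms the Hamiltonian, up to a constant, into $\omega I_++\ell Q^+$, where
$$Q^+(t,\varphi,I_+)=Q(t,\theta,\beta(t,\theta)+I')-a(t,\theta)-(b+q\beta)(t,\varphi)\,I' .$$

Shrink the domain by $d\sigma$ in $\theta$ and by $d\rho$ in $I$. By (4) and Cauchy's estimates, $|\beta|\lesssim d^{-C}\epsilon\rho$ and $|u|\lesssim d^{-C}\epsilon\sigma$. We have $Q^+_{I_+I_+}=Q_{II}/(1+u_\varphi)^2$. At $I_+=0$,
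$$|Q^+|\lesssim|b||\beta|+|\beta|^2,\qquad |Q^+_{I_+}|\lesssim\frac{|\beta|^2}{d\rho}+\sup|\partial_\theta(b+q\beta)|\,|u| .$$
So the new error is $\epsilon^+\lesssim d^{-C}\epsilon^2$.

Iterate with $d_j=2^{-j}/10$. The errors $\epsilon_j$ decay superexponentially, and $|Q_{II}-1|\le3/4$ throughout. In the variables $(\theta/\sigma,I/\rho)$, the $j$-th substitution is $O(d_j^{-C}\epsilon_j)$-close to the identity in $C^1$. So the compositions converge uniformly, also in the parameters, and have bounded derivatives.

The curves $(\theta+\omega t,0)$ solve the $j$-th system up to an error tending to zero. Their images therefore converge to solutions. Finally, $DU=\ell Q_I(t,\theta+U,\hat I)$ gives the bound on $DU$. ∎

### Coordinates near a torus

Call a torus *$\sigma$-regular* if it is holomorphic for $|\operatorname{Im}\theta|<\sigma$ and, with $J=X_\theta$,
$$|J-1|_\sigma\le\tfrac1{20},\qquad |Y|_\sigma\le\tfrac25 .$$
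Suppose it is a torus for the force $f+\tilde g$. Introduce the area-preserving coordinates
$$x=X(t,\theta),\qquad y=Y(t,\theta)+I/J(t,\theta).$$
We have $DX=v(Y)$, $DY=f+\tilde g(X)$ and $DJ=v'(Y)Y_\theta$. Substituting these, the system with force $f+\tilde g+G'$ becomes the system with Hamiltonian
$$\omega I+\ell Q^0-G(X),\qquad \ell Q^0=\int_0^{I/J}\big(v(Y+s)-v(Y)\big)\,ds .\tag{5}$$
This is continuous in $t$, and $Q^0=Q^0_I=0$ at $I=0$. For $|I|\le2/5$ we have $|y|<9/10$ and $|Q^0_{II}-1|\le1/4$.

## 4. The iteration

Let $K_{n+1}=K_n^{1+\eta}$. We first choose $K_0$ large and then $\mu$ small. Constants $C_*$ may depend on $\delta,\Lambda,K_0$.

Fix a smooth even function $0\le\varrho\le1$, supported in $[-1,1]$ and equal to $1$ on $[-\frac12,\frac12]$. Put $g_{-1}=g_0=0$, and $\hat g_n(k)=\varrho(k/K_n)\hat g(k)$ for $n\ge1$. Let $G_n$ and $\mathcal G_n$ be the first and second primitives of $g_{n+1}-g_n$ with mean zero. For $n\ge1$ their spectrum lies in $K_n/2\le|k|\le K_{n+1}$. The standard Littlewood–Paley estimates give
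$$\|g_n\|_\infty\lesssim\mu v_0,\qquad \|\mathcal G_n\|_\infty\lesssim\mu v_0K_n^{-3-\delta}\qquad(n\ge1).\tag{6}$$

We construct decreasing compact sets $\Omega_n$. For $\omega\in\Omega_n$ we construct a $K_n^{-1}$-regular torus $(X_n,Y_n)$ for the force $f+g_n$, continuous in $\omega$, with
$$X_n(t,\theta)=X_{n-1}(t,\theta+U_n),\qquad |U_n|_{1/K_n}\le K_{n+1}^{-1},\qquad |DU_n|_{1/K_n}\le\ell K_n^{-2}.\tag{7}$$

To start, let $F(t)=\int_0^tf$, so that $|F|\le1/10$. Choose $|y_\omega|\le1/5$ with $\int_0^1v(y_\omega+F)\,dt=\omega$. Put
$$Y_0=y_\omega+F,\qquad X_0=\theta+\int_0^t(v(Y_0)-\omega),\qquad (X_{-1},Y_{-1})=(X_0,Y_0),\qquad U_0=0 .$$

Suppose the construction has reached step $n$, and write $K=K_{n+1}$.

**Proposition 2.** *There is a compact set $\Omega_{n+1}\subset\Omega_n$ with $|\Omega_n\setminus\Omega_{n+1}|\lesssim\ell K^{-\eta/2}$ and the following property. For $\omega\in\Omega_{n+1}$ there is a periodic function $Z$, continuous in $\omega$, with*
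$$DZ=G_n(X_{n-1})-\mathrm{const},\qquad |Z|_{6/K}\le C_*\mu K^{-3-3\delta/4}.$$

The proposition concerns the older torus $X_{n-1}$. This delay separates the frequencies of $G_n$ from those of the background flow. We prove the proposition in Section 5.

*Proof of Theorem C.* Use the coordinates (5) around $(X_n,Y_n)$, with $G=G_n$. Put $\tilde Z=Z(t,\theta+U_n)$. Then
$$D\tilde Z=G_n(X_n)-\mathrm{const}+Z_\theta(t,\theta+U_n)\,DU_n .$$
After replacing $I$ by $I+\tilde Z_\theta$, the Hamiltonian is, up to a constant, $\omega I+\ell Q$ with
$$Q=Q^0(t,\theta,I+\tilde Z_\theta)+\ell^{-1}Z_\theta(t,\theta+U_n)\,DU_n .$$
On the strip of width $\sigma=4/K$, at $I=0$, Proposition 2 and (7) give
$$|Q|\le C_*\mu K^{-4-3\delta/4+2\eta},\qquad |Q_I|\le C_*\mu K^{-2-3\delta/4}.$$
Since $\rho=\sigma^{2+2\eta}$ and $6\eta<\delta/4$, Lemma 1 applies with $\epsilon_n=C_*\mu K^{-\delta/2}$.

Set $U_{n+1}=U$ and, with $\theta'=\theta+U$,
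$$X_{n+1}=X_n(t,\theta'),\qquad Y_{n+1}=Y_n(t,\theta')+\frac{\tilde Z_\theta(t,\theta')+\hat I(t,\theta)}{J_n(t,\theta')} .$$
For small $\mu$, (7) holds at step $n+1$. Since $J_{n+1}=J_n(t,\theta')(1+U_\theta)$, the bounds on $|J-1|$ and $|Y|$ increase by $O(\epsilon_n)$. They start at $0$ and $3/10$, and $\sum\epsilon_n\le C_*\mu$. So regularity persists.

On the reals, $|X_{n+1}-X_n|+|Y_{n+1}-Y_n|\lesssim\epsilon_n$, because $|\partial_\theta Y_n|\lesssim K_n$. Hence for $\omega\in\bigcap\Omega_n$ the tori converge uniformly to a torus of (2), with $X(t,\cdot)$ bi-Lipschitz. For large $K_0$ we have $|\bigcap\Omega_n|\ge|\Omega|/2$. ∎

## 5. Proof of Proposition 2

Assume $n\ge1$; the case $n=0$ is treated at the end. In this section "solution" refers to the force $f+g_{n-1}$, and $(X,Y)=(X_{n-1},Y_{n-1})$. Put
$$\sigma=K_{n-1}^{-1},\qquad R=\lfloor K_{n-1}^{\eta/5}\rfloor,\qquad L_0=R\sigma/\ell,\qquad m=\mu K_n^{-3-\delta}.$$
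Then
$$R\ge K^{\eta/10},\qquad R^5\le\sigma K_n,\qquad \ell L_0\le K^{-1+3\eta}.\tag{8}$$

Along solutions,
$$G_n(x)=\frac d{dt}\,\frac{\mathcal G_n(x)}{v(y)}+W,\qquad W=\mathcal G_n(x)\big(f(t)+g_{n-1}(x)\big)\frac{v'(y)}{v(y)^2}.\tag{9}$$
Write $W=w(t,x)\psi(y)$, where $\psi=v_0^2v'/(\ell v^2)$ is holomorphic and bounded by $2$. By (6), with $f_*=1+|f|$,
$$|w(t,x)|\lesssim\ell m f_*(t),\qquad \operatorname{spec}w(t,\cdot)\subset\{K_n/4\le|k|\le2K\}.\tag{10}$$

To obtain a global real flow, extend $v$ from $[-\frac9{10},\frac9{10}]$ to a $C^1$ function that is affine on each side. Identify solutions modulo $x\mapsto x+1$. The space of solutions carries the measure $dz=dx\,dy$, which is the same at every time. Let $\mathcal K$ be the compact set of solutions lying on the tori $(X,Y)$ with $\omega\in\Omega_n$.

### Solutions near a torus

Let $z^*\in\mathcal K$ have angle $\theta^*(t)$. Let $\Delta=[t_0,t_0+L]$ with $\ell L\ge\sigma$. In the coordinates (5) of the torus containing $z^*$, let $z_{a,b}$ be the solution with
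$$\theta(t_0)=\theta^*(t_0)+a,\qquad I(t_0)=b/(\ell L).$$
Thus $dz=da\,db/(\ell L)$.

**Lemma 3.** *There is a constant $c_0>0$ such that the following hold.*

*(i) For complex $|a|,|b|\le c_0\sigma$ and $t\in\Delta$, the solution $z_{a,b}(t)$ is holomorphic in $(a,b)$, has $|y|<9/10$, and satisfies*
$$|x_{a,b}(t)-x^*(t)|\lesssim|a|+|b|(t-t_0)/L .$$
*The linear part of $x_{a,b}(t)-x^*(t)$ is $J(t,\theta^*(t))\,(a+\lambda(t)b)$, where $\lambda(t_0)=0$ and $\frac34\le L\lambda'\le\frac54$.*

*(ii) If $r\le c_0\sigma$ and a real solution satisfies $|x-x^*|\le r$ on $\Delta$, then it equals $z_{a,b}$ with $|a|,|b|\lesssim r$.*

*Proof.* Put $\vartheta=\theta-\theta^*$. Then $\dot\vartheta=\ell Q^0_I$ and $\dot I=-\ell Q^0_\theta$. For $|\operatorname{Im}\theta|\le\sigma/2$ and $|I|\le2/5$ we have
$$|Q_I^0-I|\le|I|/4,\qquad |Q^0_\theta|\lesssim|I|^2/\sigma .$$
In (i), a continuity argument gives $|I|\le2|b|/(\ell L)$ and $|\vartheta|\le|a|+3|b|(t-t_0)/L$. Linearizing at $I=0$ gives $L\lambda'=Q^0_{II}$.

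In (ii), $|\vartheta|\le2r$, the sign of $I$ is constant, and $|\dot\vartheta|\ge\ell|I|/2$. So $\vartheta$ is monotone and $\min_\Delta|I|\le8r/(\ell L)$. While $0<|I|\le2/5$ we have $\big|d\log|I|/d\vartheta\big|\lesssim1/\sigma$. Hence $|I|\le16r/(\ell L)$ on all of $\Delta$. ∎

### Square-root cancellation

Write $S_\Delta(z)=\int_\Delta W(t,z(t))\,dt$.

**Lemma 4.** *For integers $1\le N\le K^2/\ell$,*
$$\int_{\mathcal K}|S_{[0,N]}|^2\,dz\lesssim\ell^2m^2N\min(N,L_0).$$

*Proof.* For $N\le L_0$ this follows from (10). For larger $N$ we use the metrics
$$d_\Delta(z,z')=\min_{k\in\mathbb Z}\max_{t\in\Delta}|x(t)-x'(t)-k| .$$
Let $\mathcal N(\Delta,r)$ be the $r$-neighbourhood of $\mathcal K$ for $d_\Delta$.

Suppose that $L_0<L=|\Delta|\le K^2/\ell$ and $R^2\le K_nr\le R^3$. By (8), $r\le\sigma/R^2$. Divide $\Delta$ into $R$ equal consecutive intervals $\Delta_i$. We claim that
$$\int_{\mathcal N(\Delta,r)}|S_\Delta|^2\le C\sum_{i=1}^R\int_{\mathcal N(\Delta_i,Cr)}|S_{\Delta_i}|^2+C\ell^2m^2L_0\int_\Delta f_*^2 ,\tag{11}$$
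with $C=C(\delta,\Lambda)$.

Take a maximal $r$-separated set $\{z_\nu\}\subset\mathcal K$. In the coordinates $(a,b)$ around $z_\nu$, put $\chi_\nu=\varrho(a/(C_1r))\,\varrho(b/(C_1r))$. By Lemma 3, for a suitable constant $C_1$, this function equals $1$ on the ball of radius $2r$ about $z_\nu$ and is supported in a ball of radius $O(r)$.

Lemma 3 also shows that balls centred on $\mathcal K$ with radius comparable to $r$ have measure comparable to $r^2/(\ell L)$. So the supports have bounded overlap, and
$$1_{\mathcal N(\Delta,r)}\le\sum_\nu\chi_\nu\lesssim1_{\mathcal N(\Delta,Cr)},\qquad \sum_\nu\int\chi_\nu\,dz\lesssim1 .$$

Expand $|S_\Delta|^2=\sum_{i,j}S_{\Delta_i}S_{\Delta_j}$ and integrate against $\sum\chi_\nu$. The terms with $|i-j|\le1$ are bounded by the first term on the right of (11), because $\mathcal N(\Delta,Cr)\subset\mathcal N(\Delta_i,Cr)$.

For the other terms, expand $w$ in its Fourier series in $x$. We must estimate
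$$\int\chi_\nu\,\psi(y(t))\,\psi(y(t'))\,e^{2\pi i(kx(t)-k'x(t'))}\,dz,\qquad |t-t'|\ge L/R .\tag{12}$$
Use the variables $(a,b)/r$, and put $\bar k=\max(|k|,|k'|)\ge K_n/4$. The bounded vectors $(1,\lambda(t))$ and $(1,\lambda(t'))$ have determinant of size $\gtrsim1/R$. So the gradient of the phase at the origin has size
$$\Theta\gtrsim\bar kr/R\gtrsim R .$$
By Lemma 3(i) and Cauchy's estimates, the derivatives of the phase of any fixed order at least $2$ are $O(\bar kr^2/\sigma)=O(\Theta/R)$. The derivatives of the amplitude are $O(1)$.

Integrate by parts $s$ times in the direction of that gradient. This bounds (12) by $C_sR^{-s}\int\chi_\nu$. By (8), a fixed $s$ makes this $\lesssim K^{-10}\int\chi_\nu$. Now sum over $k,k',\nu$ and integrate in $t,t'$. The total is $\lesssim K^{-8}\ell^2m^2L\int_\Delta f_*^2$, and $K^{-8}L\le L_0$. This proves (11).

Iterate (11), starting from $\Delta=[0,N]$ and $r=R^2/K_n$, until the intervals have length at most $L_0$. By (8) the number of steps is bounded in terms of $\delta$. So the constants stay bounded, and $K_nr\le R^3$ throughout if $K_0$ is large.

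Each final interval $\Delta'$ has $\ell|\Delta'|\ge\sigma$. By Lemma 3, the corresponding neighbourhood lies in $|y|<1$ and has measure at most $2$. On it, Cauchy–Schwarz gives $|S_{\Delta'}|^2\lesssim\ell^2m^2L_0\int_{\Delta'}f_*^2$. Summing over $\Delta'$ finishes the proof. ∎

### From area to frequency

**Lemma 5.** *For every Borel function $\varphi\ge0$ of the initial condition,*
$$\int_{\Omega_n}\int_0^1\varphi\big((X,Y)(0,\theta)\big)\,d\theta\,d\omega\lesssim\ell\int_{\mathcal K}\varphi\,dz .$$

*Proof.* At $t=0$ the tori are disjoint graphs $y=y(x,\omega)$, and $d\theta\asymp dx$. It suffices to show that, for fixed $x$, the map $y(x,\omega)\mapsto\omega$ is locally Lipschitz with constant $O(\ell)$.

Let $z^*$ and $z'$ start above the same $x$, on the tori of frequencies $\omega\ne\omega'$. Let $I_0\asymp y(x,\omega')-y(x,\omega)$ be the initial action of $z'$ relative to the first torus. Put $L=c_0\sigma/(\ell|I_0|)$.

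By Dirichlet's theorem there are integers $j$ and $1\le q\le L$ with $|q\omega-j|\le1/L$. The Diophantine condition gives $q^{1+\eta}\ge\gamma\ell L$. So $q\ge1/\sigma$ once $|I_0|$ is small enough, uniformly in $\omega$. Both tori have $J\asymp1$, so Lemma 3(i) gives
$$|q\omega'-j|\lesssim|x'(q)-x'(0)-j|\lesssim L^{-1}+q\ell|I_0|\lesssim q\ell|I_0| .$$
Hence $|\omega'-\omega|\lesssim\ell|I_0|$. ∎

### Conclusion

Let $\tilde W(t,\theta)=W(t,X,Y)$, and put
$$B(\theta)=\int_0^1\tilde W(t,\theta+\omega t)\,dt=\sum_kB_ke^{2\pi ik\theta},\qquad \mathcal B(\omega)=\sum_{0<|k|\le5K}\frac{|B_k|}{\|k\omega\|}.$$
On the torus, $S_{[0,N]}=\sum_{0\le j<N}B(\theta+j\omega)$.

For $N=1,2,4,\dots$, let $\mathcal D_N$ be the set of $0<|k|\le5K$ with $\frac1{4N}<\|k\omega\|\le\frac1{2N}$. By (3), $\#\mathcal D_N\lesssim K^{1+\eta}/(\ell N)$, and $\mathcal D_N$ is empty for $N>K^2/\ell$. For $k\in\mathcal D_N$ we have $|\sum_{0\le j<N}e^{2\pi ijk\omega}|\ge2N/\pi$. Parseval's identity and Lemmas 4 and 5 therefore give
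$$\int_{\Omega_n}\sum_{k\in\mathcal D_N}|B_k|^2\,d\omega\lesssim\ell^3m^2\,\frac{\min(N,L_0)}N .$$

Apply Cauchy–Schwarz in $k$ and $\omega$, and use (8):
$$\int_{\Omega_n}\mathcal B\,d\omega\lesssim\ell m\sum_N\big(K^{1+\eta}\ell\min(N,L_0)\big)^{1/2}\lesssim\ell mK^{2\eta}\log K .$$
Here the terms with $N\le L_0$ form a geometric series, and there are $O(\log K)$ other terms. By Markov's inequality, the compact set
$$\Omega_{n+1}=\{\omega\in\Omega_n:\mathcal B(\omega)\le mK^{3\eta}\}$$
has the required measure.

By (10) and Bernstein's inequality, $|\tilde W|\lesssim\ell mf_*(t)\,e^{5\pi K|\operatorname{Im}\theta|}$ on the strip of width $\sigma$. Thus $|B_k|\lesssim\ell me^{-\pi|k|\sigma}$ for $|k|>5K$. Define
$$Z^1(t,\theta+\omega t)=\sum_{k\ne0}\frac{B_ke^{2\pi ik\theta}}{e^{2\pi ik\omega}-1}+\int_0^t\big(\tilde W(s,\theta+\omega s)-B_0\big)\,ds .$$
This function is doubly periodic, and $DZ^1=\tilde W-B_0$. Since $\sigma K\ge R^5$, the modes $|k|>5K$ contribute $O(m)$ on the strip of width $6/K$. So $|Z^1|_{6/K}\lesssim mK^{3\eta}$ for $\omega\in\Omega_{n+1}$.

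By (9), $Z=Z^1+\mathcal G_n(X)/v(Y)$ solves the required equation. By (6),
$$|Z|_{6/K}\lesssim mK^{3\eta}\le\mu K^{-3-\delta+7\eta}\le\mu K^{-3-3\delta/4}.$$

For $n=0$, take $\Omega_1=\Omega_0$ and use the same formula for $Z$. Now $\tilde W$ is a trigonometric polynomial in $\theta$ of degree at most $K_1$, and is $O(\ell\mu f_*)$. So (3) gives $|Z|_{6/K}\le C_*\mu$, which suffices because $C_*$ may depend on $K_0$. ∎

This completes the proofs of Theorems C and A.

## 6. Proof of Theorem B

The notation of this section is independent of Sections 3–5. The idea of destroying all invariant curves by a concentrated concave bump in the generating function is Herman's [5]. Here the bump must come from the interaction of $f$ and $g$, at every velocity. We obtain it from logarithmic chirps, the Doppler-invariant signals of sonar theory. Weaker bumps at coarser scales handle nearly periodic curves, through an action comparison in the spirit of Mather [12].

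We use **Birkhoff's theorem** [5, vol. 1, Ch. I] in the following form. Consider a smooth area-preserving twist map of an annulus that preserves each boundary circle. If a closed horizontal subannulus of the interior contains no invariant Lipschitz graph, then orbits cross it in both directions. The Lipschitz constants of invariant graphs are bounded in terms of the $C^1$ norm and the twist.

### The example

Fix an integer $M\ge24$ with $M>6/(1-\beta)$, and let $R\to\infty$. Constants may depend on $\beta,\varepsilon,L$, but not on $R$. Put
$$K_n=R^n\ \ (1\le n\le M),\qquad K=K_M,\qquad \Gamma=R^6K^{-2},\qquad \kappa=\Gamma K,\qquad A=\log R .$$
Let $\Gamma_M=\Gamma$ and $\xi_M=0$. For $n<M$, let $\Gamma_n=\Gamma/R$ and $\xi_n=A/K_n$. Note that $\kappa^3\le\Gamma$ and $\kappa\le K^{-3/4}$.

Choose nonzero smooth functions $0\le\chi_n\le\varepsilon/10$ with disjoint supports in $(\frac14,\frac12)$. Place the support of $\chi_{n+1}$ to the left of that of $\chi_n$. Choose $\chi\in C_c^\infty(0,1)$ equal to $1$ on $[\frac1{10},\frac34]$. On $[0,1]$ define
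$$F(t)=\sum_nK_n^{-1}\chi_n(t)\cos\big(K_n\log(t-\xi_n)\big),\qquad G(x)=\sum_n\Gamma_n\chi(x)\cos(K_n\log x),$$
and extend periodically. Denote the summands by $F_n$ and $G_n$.

Take $f=F'$ and $g=G'$. Then $\|f\|_{C^0}\le\varepsilon/2$ for large $R$, and $\|g\|_{C^\beta}\lesssim\Gamma K^{1+\beta}\to0$.

### The return map

For $p>0$ use $x$ as time, and put $E=\sqrt{1+p^2}-G(x)$ and $\Lambda(E)=\sqrt{E^2-1}$. Then $dt/dx=\Lambda'(E+G)$ and $dE/dx=f(t)$. When $G=0$, the quantity $P=\Lambda(E)-F(t)$ is conserved. We work in $\frac12\le P\le L+3$ and put
$$v=V(P),\qquad a(t,P)=\int_0^tV(P+F(s))\,ds,\qquad \bar v=a(1,P).$$
Then $\bar v=v+O(R^{-2})$. By the order of the supports,
$$a(k+s,P)=k\bar v+vs+O(K_n^{-2})\qquad(k\in\mathbb Z,\ s\text{ near }\operatorname{supp}\chi_n),\tag{13}$$
and this estimate may be differentiated in $P$.

Use the action-angle variables
$$\theta=a(t,P)/\bar v,\qquad I=-\int_0^1\sqrt{1+(P+F(s))^2}\,ds .$$
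The Hamiltonian is $H_0(I)+H_1(x,\theta,I)$, where
$$H_0=-P,\qquad H_0'=1/\bar v,\qquad H_0''\asymp1,\qquad H_1=\Lambda(E)-\Lambda(E+G).$$
The derivatives of $H_0$ are bounded. Writing $\nabla$ for derivatives in $(\theta,I)$, we have $|\nabla^jH_1|\lesssim\Gamma K^{j-1}$ for $j\ge1$.

The time-one map is therefore an exact twist map, $O(\kappa)$-close to an integrable one in $C^1$. Write its generating function as
$$h(\theta,\theta')=h_0(y)+u(\theta,y),\qquad y=\theta'-\theta,$$
where $h_0$ is the Legendre transform of $H_0$. Write $\partial$ for derivatives in $(\theta,y)$, and put
$$\langle\theta\rangle_n=1+K_n\operatorname{dist}(\theta-\xi_n,\mathbb Z),\qquad m_n(\theta)=\Gamma_nK_n\langle\theta\rangle_n^{-3/2}.$$

**Lemma 6.** *We can write $u=u_*+\sum_nu_n$ so that the following hold.*

*(i) $|\partial^ju_n|\lesssim\Gamma_nK_n^{j-1}\langle\theta\rangle_n^{-2}$ for $j=0,1,2$.*

*(ii) $|\partial^2u_*|\lesssim\Gamma+K^{-1/4}\sum_nm_n$.*

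*(iii) For each $y$ and $n$ there is $\theta=\xi_n+O(1/K_n)$ with $u_n(\theta,y)\le-c\Gamma_n/K_n$.*

*(iv) For each $y$ there are $s_1<s_2$, both $O(1/K)$, with $\partial_\theta u_M(s_2,y)-\partial_\theta u_M(s_1,y)\le-c\Gamma$.*

*Proof.* Let $z^0(x)=(\theta+xy,I^0)$, with $H_0'(I^0)=y$, be the unperturbed orbit. The quantities $P,v,\bar v$ now refer to this orbit. Along it, $t(x)$ is determined by $a(t,P)=\bar v\theta+x$, and $t'\asymp1$, $t''=O(1)$. Put $\mathcal M=-\int_0^1H_1(x,z^0)\,dx$.

*Step 1: the first-order term.* Let $G^0$ be $G$ on $[0,1]$, extended by zero. Since $\Lambda'(E)=t'(x)$ on $z^0$, the function $\mathcal M$ equals, up to $O(\Gamma)$ in $C^2$,
$$\int_{\mathbb R}G^0(a-\bar v\theta)\,dt=\frac1v\int G^0+\int_{\mathbb R}G^0(a-\bar v\theta)\Big(1-\frac{V(P+F)}v\Big)dt .$$
The first term is $O(\Gamma)$ in $C^2$. Split the second term according to the pairs $(G_i,F_n)$.

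If $i>n$, each integration by parts in $t$ gains a factor $K_n/K_i\le1/R$. These terms are smaller than any power of $R$ in $C^2$.

If $i\le n$, replace the bracket by $-V'(P)F_n/v$, and replace $a$ by its linear approximation (13). The errors in $C^2$ are $O(\Gamma K_i^2K_n^{-2}+\Gamma K_i^3K_n^{-3})=O(\Gamma)$. Repeated integration by parts now disposes of the terms with $i<n$. It also disposes of the sum of the two phases when $i=n$.

Thus $\mathcal M=\sum_n u_n+O(\Gamma)$ in $C^2$, where, with $\zeta=\bar v(\theta-k)/v-\xi_n$,
$$u_n=-\frac{V'(P)\Gamma_n}{2vK_n}\sum_{k\in\mathbb Z}\int\chi_n(s)\,\chi\big(vs-\bar v(\theta-k)\big)\cos\Big(K_n\log v+K_n\log\Big(1-\frac{\zeta}{s-\xi_n}\Big)\Big)ds .$$
Only boundedly many $k$ contribute. The $s$-derivative of the phase has size comparable to $K_n|\zeta|$, and its higher $s$-derivatives are $O(K_n|\zeta|)$. Also $1+K_n|\zeta|\gtrsim\langle\theta\rangle_n$. Integration by parts gives (i).

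For $\theta=\xi_n+b/K_n$ and $\alpha=K_n\log v$ we have, locally in $C^1$ with respect to $b$,
$$\frac{K_n}{\Gamma_n}u_n=-\frac{V'(P)}{2v}\int\chi_n(s)\cos(\alpha-b/s)\,ds+o(1).$$
For every $\alpha$, the main term is a nonzero Schwartz function of $b$ with integral zero. So it takes a negative value and is not convex. Compactness in $(\alpha\bmod2\pi,P)$ gives (iii) and (iv).

*Step 2: partial integrals.* For $j=1,2$ we claim that
$$\epsilon_j:=\sup_{0\le x_1\le1}\Big|\int_0^{x_1}\nabla^{j+1}H_1(x,z^0)\,dx\Big|\lesssim\Gamma K^{j-1}+\sum_n\Gamma_nK_n^j\langle\theta\rangle_n^{-1}.\tag{14}$$
By the chain rule, the integrand is $c(x)G(x)F^{(j+1)}(t(x))+O(\Gamma K^{j-1})$, with $c$ and $c'$ bounded. Up to the same error, it is a sum of oscillatory terms of size $\Gamma_iK_n^j$ with phases
$$K_i\log x\pm K_n\log(t(x)-k-\xi_n).$$
Unless $i=n$ and the sign is minus, one integration by parts gains a factor $1/\max(K_i,K_n)$. In the remaining case, linearizing $t(x)$ by (13) costs a relative error $O(1/K_n)$. One integration by parts then gains $\langle\theta\rangle_n^{-1}$, as in Step 1. This proves (14).

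*Step 3: the remainder.* Let $z=z^0+e$ be the true orbit with the same end angles as $z^0$. The equations and their linearization give $e,e'=O(\Gamma)$ and $\partial e,\partial e'=O(\kappa)$. Writing $e_2$ for the action component of $e$, we have $u_\theta=e_2(1)-e_2(0)$ and $u_y=e_2(1)$. Integrating the equations gives
$$u_\theta=-\int_0^1\partial_\theta H_1(x,z)\,dx,\qquad u_y=-\int_0^1\Big(x\,\partial_\theta H_1+\frac{\partial_IH_1}{H_0''(I^0)}\Big)(x,z)\,dx+\mathcal R .$$
Here $\mathcal R$ comes from the quadratic Taylor remainder of $H_0'$, so $\partial\mathcal R=O(\Gamma\kappa)$. Replacing $z$ by $z^0$ and dropping $\mathcal R$ gives $\partial\mathcal M$.

Moreover,
$$\partial\big[\nabla H_1(x,z)-\nabla H_1(x,z^0)\big]=\nabla^2H_1(x,z^0)\,\partial e+\nabla^3H_1(x,z^0)[e,\partial z^0]+O(\kappa^3).$$
Integrate the first two terms by parts in $x$. By (14),
$$|\partial^2(u-\mathcal M)|\lesssim\kappa\epsilon_1+\Gamma\epsilon_2+\Gamma\lesssim\Gamma+\kappa K^{1/2}\sum_nm_n .$$
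Together with Step 1, this proves (ii). ∎

### Absence of invariant graphs

**Lemma 7.** *For large $R$, there is no invariant Lipschitz graph in $1\le P\le L+1$.*

*Proof.* Suppose there is one. Let $\phi$ be the lift of the induced circle homeomorphism, and let $y(\theta)=\phi(\theta)-\theta$. The maps $\phi^{\pm1}$ have Lipschitz constants $O(1)$. Along orbits, with $y_j=y(\theta_j)$,
$$h_0'(y_j)-h_0'(y_{j-1})=u_y(\theta_{j-1},y_{j-1})+(u_\theta-u_y)(\theta_j,y_j).\tag{15}$$

For an interval $U$, let $U_j=\phi^jU$. Let $[\cdot]_j$ denote the increment along the graph over $U_j$, and put $e_j=[h_0'(y)]_j$. Let $m=\Gamma+\sum_n m_n$, so that $|\partial^2u|\lesssim m$ and $\int_0^1m\lesssim\Gamma$. By (15),
$$|U_{j+1}|-|U_j|=c_je_j\quad(c_j\asymp1),\qquad |e_j-e_{j-1}|\lesssim\int_{U_{j-1}}m+\int_{U_j}m .\tag{16}$$

Suppose the intervals $U_j$ with $|j|\le q$ have bounded overlap modulo $1$. Then $e_j=e_0+O(\Gamma)$. The lengths $|U_j|$ stay positive in both time directions, so
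$$|e_j|\lesssim|U|/q+\Gamma,\qquad |U_j|\lesssim|U|+q\Gamma\qquad(|j|\le q).\tag{17}$$

Put $J=[-A/K,A/K]$ and $N=\lceil A/\kappa\rceil$. Then $N\Gamma\asymp A/K$.

**Case 1: $\phi^jJ$ is disjoint from $J+\mathbb Z$ for $1\le j\le N$.**

By (17), $y$ varies by $O(\Gamma)$ on $J$. Take $U=[s_1,s_2]\subset J$ from Lemma 6(iv), with $y=y(0)$. Then (i) and (ii) give $[u_\theta]_0\le-c\Gamma/2$.

Outside $J$, the integral of $\sum_n m_n$ over a period is $o(\Gamma)$. Also $\sum_{|j|\le N}|U_j|\lesssim NA/K=o(1)$. So (15) and (16) give
$$e_1-e_{-1}\le-c\Gamma/3,\qquad e_{\pm j}=e_{\pm1}+o(\Gamma)\quad(1\le j\le N).$$
In one of the two time directions, $|U_j|$ therefore decreases by at least $c'\Gamma$ at each step after the first. It starts at $O(1/K)$, while $N\Gamma\asymp A/K$. So the length becomes negative, a contradiction.

**Case 2: there is a least $q$ with $1\le q\le N$ such that $\phi^qJ$ meets $J+k$ for some $k\in\mathbb Z$.**

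Choose an orbit with $\theta_0\in J$ and $\theta_q\in J+k$. Put $d=\theta_q-k-\theta_0=O(A/K)$. Any $q$ consecutive iterates of $J$ are disjoint modulo $1$. So (17) gives
$$|\phi^jJ|\lesssim A/K\quad(|j|\le q),\qquad \operatorname{osc}_Jy\lesssim A/(Kq).$$
Note that $A/K=o(1/q)$.

*The points $\theta_0,\dots,\theta_{q-1}$ are $c/q$-separated modulo $1$.* To see this, change the image of $\theta_{q-1}$ from $\theta_q$ to $\theta_0+k$. This preserves the cyclic order, because $J$ contains no other point of the list. The resulting map permutes the $q$ gaps between the points cyclically.

For $|j|\le q$, the $j$-th images of $\theta_i$ under this map and under $\phi$ lie in the same translate of some $\phi^lJ$, with $|l|\le q$ and $l\equiv i+j \pmod q$. Hence the iterates $\phi^jU$, $|j|\le q$, of any gap $U$ have bounded overlap. One of them has length at least $1/q-O(A/K)$. Now (17) gives $|U|\gtrsim1/q$, as claimed.

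In particular, for any points $\tilde\theta_j=\theta_j+o(1/q)$ and every $i$,
$$\sum_{0\le j<q}\langle\tilde\theta_j\rangle_i^{-3/2}\lesssim1+q/K_i .\tag{18}$$

*A closed configuration of small action.* Write the invariant graph as $I=\Sigma'(\theta)$. The function $h(\theta,\theta')+\Sigma(\theta)-\Sigma(\theta')$ has zero gradient on the curve $\theta'=\phi(\theta)$. By the twist condition, it is minimal there. Subtract its value on that curve to obtain a function $\tilde h\ge0$.

Put $\gamma_j=\theta_j-jd/q$, so that $\gamma_q=\gamma_0+k$. For small $s$ define
$$\mathcal A(s)=\sum_{0\le j<q}\tilde h(\gamma_j+s,\gamma_{j+1}+s)\ge0 .$$
Expand $\mathcal A(0)$ around the orbit $(\theta_j)$, which has zero action. We have $\operatorname{osc}_J\Sigma'\lesssim\operatorname{osc}_Jy+\Gamma\lesssim A/(Kq)$. With (18), this gives
$$\mathcal A(0)\lesssim\frac{d^2}q+\kappa d^2+|d|\operatorname{osc}_J\Sigma'\lesssim\frac{A^3}{K^2q}.\tag{19}$$

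*A translate with negative action.* Choose $n$ with $qR^2\le K_n<qR^3$. Then $K_n\lesssim AK/R^3$, so $n<M$. Put
$$r=\Gamma_n/K_n\ge R^2/(K^2q).$$
By Lemma 6(iii) there is $s=(A+O(1))/K_n$ with $u_n(\gamma_0+s,\gamma_1-\gamma_0)\le-cr$.

In $\mathcal A(s)+\mathcal A(-s)-2\mathcal A(0)$, the terms with $h_0$ and $\Sigma$ cancel. By Lemma 6, the separation of the points and (18), the other contributions are as follows.

- The term $u_n$ contributes at most $-cr+O(rA^{-2})+O(rq^2/K_n^2)$.
- Each $u_i$ with $i<n$ contributes $O(s^2\Gamma_i(K_i+q))=O(rA^2/R)$.
- Each $u_i$ with $i>n$ contributes $O(\Gamma_i/K_i)=O(r/R)$.
- The remainder $u_*$ contributes $O(qs^2\Gamma+K^{-1/4}s\Gamma)=O(rA^2/R)$. Here we use that the intervals $[\gamma_j-s,\gamma_j+s]$ are disjoint modulo $1$.

By (19), $\mathcal A(0)=o(r)$. Hence $\mathcal A(s)+\mathcal A(-s)\le-cr+o(r)<0$, a contradiction. ∎

*Proof of Theorem B.* Multiply $H_1$ by a cutoff in $I$ that equals $1$ for $\frac34\le P\le L+2$ and is supported in $\frac12<P<L+3$. The resulting time-one map is an area-preserving twist map of the annulus $\frac12\le P\le L+3$.

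By Lemma 7 and Birkhoff's theorem, some orbit goes from $P<1$ to $P>L+1$. A minimal crossing segment stays within $o(1)$ of $1\le P\le L+1$, so it is unaffected by the cutoff. It therefore comes from a solution of (1). Since $p=P+o(1)$, this solution has the required properties for large $R$. ∎
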